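\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{How Many Selves Does the Weak Axiom of\\ Revealed Preference Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Aguiar, Hjertstrand, Serrano and Evren show that a finite consumer dataset satisfies the weak generalized axiom of revealed preference (WGARP) exactly when it is rationalized by a coherent coalitional multi-utility function. Their rationalization employs one increasing utility function, or self, for every pair of the $T$ observations, and a continuum of selves if it is also to be skew-symmetric. We prove that with $L$ goods, $(L+1)T$ selves suffice, skew-symmetry included. We also determine the number of selves needed in the worst case, up to absolute constant factors, for all $T\geq2$ and $L\geq 3$: it is $\min\{LT,\,T^2/\log^2T\}$. Concave selves attain this order under Samuelson's weak axiom. Under WGARP they do not: the worst-case number of concave selves is $(1/4+o(1))T^2$, already with three goods.
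\end{abstract}

\section{Introduction}

The theorem of \citet{afriat} explains any finite record of purchases that obeys the generalized axiom of revealed preference (GARP) with a single utility function. The weak generalized axiom (WGARP) forbids only cycles of length two, and under it one utility function is no longer enough. \citet{ahse} found a substitute. They prove that WGARP is equivalent to rationalization by a coherent coalitional multi-utility (CMU) function. In this model, the consumer is made up of several selves, each with a utility function. The selves form coalitions, any two of which overlap, and one bundle is preferred to another when some coalition unanimously says so.

An explanation by multiple selves is more persuasive when it uses few of them, a point stressed by \citet{krs} and \citet{ambrus} for abstract choice. The construction of \citet{ahse} assigns a separate self to every pair of observations. For $T$ observations this makes $\binom T2$ selves, however few goods there are. To obtain a skew-symmetric, and hence complete, preference function, it then adds a continuum of mixtures of these selves.

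This paper asks how many selves the characterization really requires. Our main result is a version of their theorem in which the number of selves is of the best possible order for every number of observations $T$ and goods $L$. It has three parts. (i) WGARP is equivalent to rationalization by a coherent and skew-symmetric CMU function with at most $(L+1)T$ selves, and with $O(T^2/\log^2T)$ selves regardless of $L$. (ii) For all $T\geq2$ and $L\geq3$, the smaller of these two bounds is attained up to an absolute constant. (iii) Concavity of the selves costs nothing in these bounds under the weak axiom (WARP), but under WGARP it raises the worst case to $(1/4+o(1))T^2$.

The linear bound rests on a simple observation. If a bundle is unaffordable at some observation, then a self who agrees with that observation is free to rank the bundle and its competitors by the quantity of a single good. Only $L$ such selves are needed per observation. Most of the work lies in showing that the full factor $L$ is unavoidable, until $L$ is of order $T/\log^2T$.

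Section~\ref{sec:prelim} sets out the model and recalls the theorem of \citet{ahse}. Section~\ref{sec:main} states our results. Section~\ref{sec:disc} explains the lower bounds through two examples with three goods. Section~\ref{sec:concl} discusses related work and what remains open. The remaining proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

The consumption set is $X=\R^L_+$, with $L\geq2$. A dataset $O^T=\{(p^t,x^t)\}_{t\in\T}$, where $\T=\{1,\dots,T\}$, lists prices $p^t\in\R^L_{++}$ and nonzero bundles $x^t\in X$. We put $w^t=p^tx^t$ and $B^t=\{y\in X:p^ty\leq w^t\}$.\footnote{Juxtaposition of vectors denotes the inner product. We write $x>y$ if $x\geq y$ and $x\neq y$, and $x\gg y$ if every coordinate of $x$ exceeds that of $y$. A function $u$ is strictly increasing if $x>y$ implies $u(x)>u(y)$. Logarithms are to base $2$ unless indicated, and $[n]=\{1,\dots,n\}$.}

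\subsection{Revealed Preference}

\begin{definition}[Ties]
Observations $a$ and $b$ are \emph{tied} if $p^ax^b=w^a$ and $p^bx^a=w^b$.
\end{definition}

In particular, each observation is tied with itself. The two weak axioms can be put as follows.

\begin{axiom}[WGARP]
If $x^b\in B^a$ and $x^a\in B^b$, then $a$ and $b$ are tied.
\end{axiom}

\begin{axiom}[WARP]
If $x^b\in B^a$ and $x^a\in B^b$, then $x^a=x^b$.
\end{axiom}

WARP implies WGARP, and the two differ only when distinct bundles are tied. A set $S\subseteq\T$ satisfies \emph{GARP} if it contains no cycle $t_1,\dots,t_j,t_{j+1}=t_1$ such that $p^{t_i}x^{t_{i+1}}\leq w^{t_i}$ for all $i$, with at least one strict inequality. By Afriat's theorem \citep{afriat,varian}, for every such set there is a continuous, concave and strictly increasing function $u_S:X\to\R$ with $u_S(x^t)\geq u_S(y)$ for all $t\in S$ and $y\in B^t$.

\subsection{Coalitional Multi-Utility Functions}

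A preference function is a map $r:X\times X\to\R$, where $r(x,y)\geq0$ means that $x$ is preferred to $y$. It \emph{rationalizes} $O^T$ if $r(x^t,y)\geq0$ for all $t\in\T$ and $y\in B^t$. It is \emph{skew-symmetric} if $r(x,y)=-r(y,x)$ for all $x,y$.

Throughout, a \emph{self} is a continuous and strictly increasing function $u:X\to\R$. A \emph{coalition} is a nonempty set of selves. A nonempty family $\Omega$ of coalitions defines the \emph{CMU function} of \citet{nishimura},
\[
r^\Omega(x,y)=\max_{U\in\Omega}\min_{u\in U}\bigl(u(x)-u(y)\bigr).
\]
Its \emph{number of selves} is the cardinality of $\bigcup_{U\in\Omega}U$. When this number is finite, the maximum and the minimum exist, and $r^\Omega$ is continuous and strictly increasing in $x$. (In the infinite case, \citet{ahse} secure these properties through compactness.) We call $\Omega$ and $r^\Omega$ \emph{coherent} if every two coalitions intersect.

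The result that we sharpen is the following.

\medskip\noindent\textbf{Theorem} \citep[Theorem 1]{ahse}. \emph{A finite dataset satisfies WGARP if and only if it is rationalized by a coherent CMU function. This function can be chosen skew-symmetric and with concave selves.}\footnote{Their theorem contains further equivalent statements, in terms of asymmetric preference functions and of linear inequalities. These do not involve selves.}\medskip

Their proof takes the selves $u_{\{s,t\}}$ for all pairs $s,t\in\T$. With two goods, WGARP implies GARP \citep{banerjee}, so one self is enough. The question of how many are needed therefore concerns $L\geq3$.

\section{Parsimonious Characterizations of WGARP}\label{sec:main}

\subsection{Adequate Sets of Selves}

We first remove the coalitions from the problem.

\begin{definition}[Endorsement]
A \emph{comparison} is a pair $(t,y)$ with $t\in\T$ and $y\in B^t$. A self $u$ \emph{endorses} it if $u(x^t)\geq u(y)$. A set of selves \emph{covers} observations $a$ and $b$ if, for all $y\in B^a$ and $z\in B^b$, one of its members endorses both $(a,y)$ and $(b,z)$. The set is \emph{adequate} if it covers all $a,b\in\T$, including $a=b$.
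\end{definition}

\begin{lemma}\label{lem:adequate}
For a finite set $\cU$ of selves, the following statements are equivalent:
\begin{enumerate}
\item $\cU$ is adequate.
\item $O^T$ is rationalized by a coherent CMU function whose selves belong to $\cU$.
\item $O^T$ is rationalized by a coherent and skew-symmetric CMU function whose selves belong to $\cU$.
\end{enumerate}
\end{lemma}

Thus skew-symmetry never requires an additional self. We obtain it by adding coalitions until the family is maximal among coherent ones.

An adequate set need not contain a self who agrees with two observations in full, because the self may depend on $y$ and $z$. This is the source of the savings. Let $g_l$ be the $l$-th unit vector plus $\eta(1,\dots,1)$. Fix $\eta>0$ so small that $g_1,\dots,g_L$ is a basis of $\R^L$ in which every $p^t$ has strictly positive coordinates. Define $\ell(x)=\min_l g_lx$ on $\R^L$. Then
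\begin{equation}\label{eq:ell}
p^tx\leq0\ \text{ and }\ x\neq0\quad\Longrightarrow\quad\ell(x)<0 .
\end{equation}
Applying this to $y-x^t$, we see that each comparison $(t,y)$ is endorsed by one of the $L$ linear selves $x\mapsto g_lx$.

\begin{lemma}\label{lem:linear}
For each observation $a$ there are $L$ concave selves that cover $a$ and $b$ for every $b$ with $x^b\notin B^a$.
\end{lemma}

\begin{proof}
Let $u_{a,l}(x)=\min\{\Lambda p^a(x-x^a),\,g_lx\}$, with $\Lambda>0$ so large that $u_{a,l}(x^b)=g_lx^b$ for all $l$ and all $x^b\notin B^a$. Each $u_{a,l}$ vanishes at $x^a$ and is nonpositive on $B^a$, so it endorses every $(a,y)$. Given $x^b\notin B^a$ and $z\in B^b$, choose $l$ with $g_lz\leq g_lx^b$. Then $u_{a,l}(z)\leq g_lz\leq u_{a,l}(x^b)$.
\end{proof}

\subsection{Main Result}

For $T\geq2$, set
\[
\Phi(T,L)=\min\Bigl\{LT,\ \frac{T^2}{\log^2T}\Bigr\}.
\]

\begin{theorem}\label{thm:upper}
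There is an absolute constant $C$ such that, for every dataset $O^T$ with $T\geq2$ observations on $L$ goods, the following statements are equivalent:
\begin{enumerate}
\item $O^T$ satisfies WGARP.
\item $O^T$ is rationalized by a coherent and skew-symmetric CMU function with at most $\min\{(L+1)T,\ CT^2/\log^2T\}$ selves.
\item $O^T$ is rationalized by a coherent and skew-symmetric CMU function with at most $\lfloor T^2/4\rfloor+C\,\Phi(T,L)$ selves, all of them concave.
\end{enumerate}
If $O^T$ satisfies WARP, then the selves in (ii) can be taken concave.
\end{theorem}

The bounds in both (ii) and (iii) are sharp, even if skew-symmetry is dropped.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following hold for all $T\geq2$ and $L\geq3$.
\begin{enumerate}
\item Some dataset with $T$ observations on $L$ goods satisfies WARP, and every coherent CMU function that rationalizes it has at least $c\,\Phi(T,L)$ selves.
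\item Some dataset with $T$ observations on $L$ goods satisfies WGARP, and every coherent CMU function with quasiconcave selves that rationalizes it has at least $\lfloor T^2/4\rfloor$ selves.
\end{enumerate}
\end{theorem}

Together, the two theorems give the worst-case number of selves for $L\geq3$, with implied constants that depend on neither $T$ nor $L$:
\begin{center}
\begin{tabular}{lcc}
\hline
 & arbitrary selves & concave selves\\
\hline
WARP & $\Theta(\Phi(T,L))$ & $\Theta(\Phi(T,L))$\\
WGARP & $\Theta(\Phi(T,L))$ & $\lfloor T^2/4\rfloor+O(\Phi(T,L))$\\
\hline
\end{tabular}
\end{center}

Lemma~\ref{lem:linear} already covers all pairs of observations that are not tied. Tied pairs are more delicate, because a self who endorses $(a,x^b)$ and $(b,x^a)$ must be exactly indifferent between the two bundles. Nonconcave selves can accommodate many such indifferences at once, by placing a kink at each observed bundle. Concave selves cannot, as Example~\ref{ex:ties} will show. The bound $T^2/\log^2T$ comes from Ramsey's theorem, which lets a few selves serve two groups of about $\log T$ observations each.

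The same constructions need far fewer selves when the data are nearly rational in the sense of \citet{houtman}.

\begin{lemma}\label{lem:hm}
Suppose that $O^T$ satisfies WGARP, and that deleting $h$ observations restores GARP. Then $O^T$ is rationalized by a coherent and skew-symmetric CMU function with at most $(2L+1)h+1$ selves.
\end{lemma}

\section{Discussion: Why Fewer Selves Will Not Do}\label{sec:disc}

By Lemma~\ref{lem:adequate}, a lower bound follows from a long list of pairs of comparisons, few of which can be endorsed by the same self. With three goods, we can arrange that no self endorses two pairs on the list.

\begin{example}\label{ex:linear}
For $h\in[H]$, consider observations $a_h$ and $b_h$ given by
\begin{align*}
p^{a_h}&=(0,4^h,0), & x^{a_h}&=\tfrac12(0,4^{-h},4^{-h}), & w^{a_h}&=\tfrac12,\\
p^{b_h}&=(4^{-h},0,4^h), & x^{b_h}&=(4^h,4^{-h},0), & w^{b_h}&=1 .
\end{align*}
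If $h<h'$, then $p^{b_h}x^{b_{h'}}\geq4$, $p^{a_{h'}}x^{a_h}\geq2$ and $p^{b_{h'}}x^{a_h}\geq2$. If $h\leq h'$, then $p^{a_{h'}}x^{b_h}\geq1$. So, of any two distinct observations, one cannot afford the bundle of the other. Now let
\[
y_h=(4^H,4^{-h-1},0),\qquad z_h=(4^{h-1},1,\tfrac124^{-h}).
\]
Then $p^{a_h}y_h=\frac14<w^{a_h}$ and $p^{b_h}z_h=\frac34<w^{b_h}$. Add a small $\varepsilon>0$ to every price and to every coordinate of $y_h$ and $z_h$. The cost of each bundle stays on the same side of the relevant expenditure, so we obtain a dataset with positive prices that satisfies WARP. Moreover, $z_h\gg x^{a_h}$ for all $h$, while $y_h\gg x^{b_{h'}}$ and $z_{h'}\gg x^{b_h}$ for $h<h'$.

A self $u$ who endorsed $(a_h,y_h)$, $(b_h,z_h)$ and $(b_{h'},z_{h'})$ for some $h<h'$ would satisfy
\[
u(x^{b_{h'}})>u(x^{b_h})>u(x^{a_h})>u(x^{b_{h'}}).
\]
Hence the $H$ pairs $\{(a_h,y_h),(b_h,z_h)\}$ require $H$ different selves, and there are $2H$ observations.
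\end{example}

With many goods, we replace each $a_h$ and each $b_h$ by a group of about $L\log^2L$ observations. The cycle above still confines each self to one value of $h$. For each $h$, a random construction then supplies of the order of $L^2\log^4L$ pairs of comparisons, of which one self can endorse only $O(\log^2L)$. The difficulty is that these groups contain many more observations than there are goods, so arbitrary revealed-preference patterns are not available. We use patterns that can be realized with $L$ goods and are still random enough for the count.

The next example is the one behind Theorem~\ref{thm:lower}(ii).

\begin{example}\label{ex:ties}
For $s,t\in[0,1]$, define observations $a_s$ and $b_t$ by
\begin{align*}
p^{a_s}&=(2-s,1,2), & x^{a_s}&=(2,\,2+s,\,2-s),\\
p^{b_t}&=(2-t,2,2), & x^{b_t}&=(3,\,2+t,\,1-t/2).
\end{align*}
Take $\lfloor T/2\rfloor$ distinct values of $s$ and $\lceil T/2\rceil$ distinct values of $t$. We have
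\[
p^{a_s}x^{b_t}=10-3s=w^{a_s},\qquad p^{b_t}x^{a_s}=12-2t=w^{b_t},
\]
so each $a_s$ is tied with each $b_t$. Also, $p^{a_s}x^{a_{s'}}-w^{a_s}=s-s'$ and $p^{b_t}x^{b_{t'}}-w^{b_t}=t'-t$. Therefore WGARP holds. The bundles lie on two skew lines, and each budget plane contains the whole of the opposite line. We show in the Appendix that each of the $\lfloor T^2/4\rfloor$ ties requires a quasiconcave self of its own. By contrast, Theorem~\ref{thm:upper}(ii) rationalizes these data with $4T$ selves in all.
\end{example}

\section{Concluding Remarks}\label{sec:concl}

We have found the order of the number of selves in the characterization of WGARP by \citet{ahse}. The number grows linearly with the sample when the set of goods is fixed. It becomes quadratic in that setting only if the selves must have convex preferences and the data contain ties.

Counting questions of this kind have a long history. \citet{mcgarvey}, \citet{stearns} and \citet{erdosmoser} study how many voters are needed to produce a given tournament by majority rule. There, the alternatives are finitely many and the voters are unrestricted. Here, each choice must beat an entire budget set, and all selves must respect the dominance order. Indeed, majority rule is not sufficient in our setting: the footnote to Claim~\ref{cl:data} gives WARP datasets that no weighted majority of selves rationalizes. \citet{krs} bound the number of orderings needed when each menu may be explained by a different one, and \citet{crawford} count the groups in a partition of consumer data into sets that satisfy GARP. Neither requires two choices to share a rationale, which is what coherence demands. Finally, \citet{debpai} and \citet{boodaghians} ask which revealed-preference graphs can arise with a given number of goods, and the latter relates this to sign rank and order dimension. Our datasets are related in spirit to their constructions, but must also place suitable dominating bundles inside the budgets.

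Some questions remain. We have not matched the constants $c$ and $C$; with three goods, the worst case lies between $\lfloor T/2\rfloor$ and $4T$. We count selves and not coalitions, and the maximal families in Lemma~\ref{lem:adequate} are exponentially large. Lastly, our lower bounds use the monotonicity of each self. This property holds in all the rationalizations that \citet{ahse} construct, but statement (ii) of their theorem requires only $r^\Omega$ to be increasing. We do not know how much can be saved by admitting selves who dislike some goods.

\appendix
\section{Omitted Proofs}

\subsection*{Proof of Lemma \ref{lem:adequate}}

Clearly (iii) implies (ii). Under (ii), every comparison is endorsed by all members of some coalition. Any two coalitions share a self, so (i) holds.

Assume (i). For each comparison, consider the set of members of $\cU$ who endorse it. These sets are nonempty and intersect pairwise. Enlarge their collection to a maximal family $\Omega$ of nonempty, pairwise intersecting subsets of $\cU$. Then $r^\Omega$ is coherent and rationalizes $O^T$.

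By maximality, $\Omega$ is closed under taking supersets in $\cU$. If $U\subseteq\cU$ is not in $\Omega$, then some member of $\Omega$ is disjoint from $U$, and so $\cU\setminus U\in\Omega$. Thus exactly one of $U$ and $\cU\setminus U$ belongs to $\Omega$. For every $\theta\in\R$, it follows that
\begin{align*}
r^\Omega(x,y)\geq\theta&\iff\{u\in\cU:u(x)-u(y)\geq\theta\}\in\Omega\\
&\iff\{u\in\cU:u(y)-u(x)>-\theta\}\notin\Omega\iff r^\Omega(y,x)\leq-\theta .
\end{align*}
Hence $r^\Omega$ is skew-symmetric.\footnote{The last step is the bottleneck identity of \citet{edmonds}, for a family that equals its own blocker.}\qed

\subsection*{Proof of Theorem \ref{thm:upper}}

Suppose that $x^a\in B^b$ and $p^ax^b<w^a$. Choose $y\in B^a$ with $y\gg x^b$. A self who endorses $(a,y)$ and $(b,x^a)$ would satisfy $u(x^a)\geq u(y)>u(x^b)\geq u(x^a)$, so no adequate set exists. By Lemma~\ref{lem:adequate}, each of (ii) and (iii) therefore implies (i).

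From now on, assume WGARP. By Lemma~\ref{lem:adequate}, it suffices to construct adequate sets of the stated sizes. We need three claims.

Choose $\delta>0$ small enough that, for all observations and all $y\in X$:
\begin{enumerate}[label=(D\arabic*)]
\item if $y\in B^a$ and $x^b\notin B^a$, then $\|y-x^b\|\geq\delta$;
\item if $\ell(x^b-x^s)<0$ and $\|y-x^b\|<\delta$, then $\ell(y-x^s)<0$.
\end{enumerate}
We say that $y$ is \emph{near} $x^b$ if $\|y-x^b\|<\delta$. For nonempty $S\subseteq\T$, define the self
\[
\varphi_S(x)=\max_{s\in S}\ell(x-x^s).
\]
Note that $\varphi_S(x^s)\geq0$ for $s\in S$.

\begin{claim}\label{cl:stack}
Let $u,u'$ be selves and let $S\subseteq\T$ be nonempty. There is a self $f[u,u',S]$ who endorses
\begin{enumerate}[label=(\alph*)]
\item every comparison $(b,z)$ with $b\in S$ that $u'$ endorses;
\item every comparison $(a,y)$ that $u$ endorses, provided that, for all $b\in S$, we have $p^ax^b\geq w^a$ and $y$ is not near $x^b$.
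\end{enumerate}
\end{claim}

\begin{proof}
Let $Y=\bigcup_tB^t$. Adding a constant to $u'$, assume that $u\leq u'$ on $Y$, and put $R=\max_Yu'$. Let $Y_0$ be the set of bundles $y$ such that some comparison $(a,y)$ meets the proviso in (b). This set is compact, and $\varphi_S<0$ on it by \eqref{eq:ell}. So there is $\Lambda>0$ with $R+\Lambda\varphi_S\leq u$ on $Y_0$. Define the self
\[
f=\max\bigl\{u,\ \min\{u',\,R+\Lambda\varphi_S\}\bigr\}.
\]
We have $u\leq f\leq u'$ on $Y$, $f(x^b)=u'(x^b)$ for $b\in S$, and $f=u$ on $Y_0$. In case (a), $f(x^b)=u'(x^b)\geq u'(z)\geq f(z)$. In case (b), $f(x^a)\geq u(x^a)\geq u(y)=f(y)$.
\end{proof}

Call $S\subseteq\T$ \emph{flat} if for all $s,s'\in S$ there is $t\in\T$ with $p^tx^s=p^tx^{s'}$.

\begin{claim}\label{cl:flat}
Let $S$ be flat and let $a,b\in S$ be tied. Then $\varphi_S$ endorses every comparison $(a,y)$ with $y$ near $x^b$.
\end{claim}

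\begin{proof}
Take $s\in S$. If $x^s=x^b$, then $p^a(y-x^s)\leq0$, so $\ell(y-x^s)\leq0$ by \eqref{eq:ell}. If $x^s\neq x^b$, then flatness and \eqref{eq:ell} give $\ell(x^b-x^s)<0$, so $\ell(y-x^s)<0$ by (D2). Hence $\varphi_S(y)\leq0\leq\varphi_S(x^a)$.
\end{proof}

Call a pair $(A,A')$ of nonempty subsets of $\T$ \emph{consistent} if $A\cup A'$ satisfies GARP. Call it \emph{fully tied} if $A$ and $A'$ each satisfy GARP and every member of $A$ is tied with every member of $A'$.

\begin{claim}\label{cl:ramsey}
For an absolute constant $C_1$, the set $\T\times\T$ is a union of at most $C_1T^2/\log^2T$ products $A\times A'$ in which $(A,A')$ is consistent or fully tied.
\end{claim}

\begin{proof}
For $T<3^8$, use pairs of singletons and take $C_1$ large enough. Otherwise let $k=\lfloor\frac18\log_3T\rfloor\geq1$, so that $81^k\leq\sqrt T$. Say that $(a,b)$ has type 1 if $x^b\notin B^a$, type 2 if $x^b\in B^a$ and $x^a\notin B^b$, and type 3 otherwise. By WGARP, type 3 means tied.

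Any $3^j$ observations contain a sequence $t_0,\dots,t_j$ in which, for $i<i'$, the type of $(t_i,t_{i'})$ depends only on $i$. This follows by induction: pick $t_0$, and continue within $3^{j-1}$ of the other observations that have a common type with respect to $t_0$. Taking $j=3k$, we find among any $27^k$ observations a sequence of length $k$ whose ordered pairs all have the same type. This sequence satisfies GARP. Indeed, for types 1 and 2 affordability runs in only one direction along the sequence, and for type 3 no inequality is strict. By removing such sequences repeatedly and leaving the remainder as singletons, we can partition any $S\subseteq\T$ into at most $|S|/k+27^k$ sets, each of which satisfies GARP and has at most $k$ members.

Partition $\T$ in this way. For each part $A_0$, include the consistent pair $(A_0,A_0)$. Next, sort the observations $b\notin A_0$ into at most $3^k$ classes according to the list of types of $(a,b)$, $a\in A_0$.\footnote{Grouping by patterns on a block of logarithmic size is a device of \citet{lupanov}. The preceding paragraph adapts the standard argument for transitive subtournaments \citep{stearns,erdosmoser}.} Partition each class as above. This yields at most $T/k+81^k$ sets $A'$. For each of them, split $A_0$ into at most three sets $A$ such that all pairs in $A\times A'$ have the same type, and include the pairs $(A,A')$. If the type is 3, the pair is fully tied. If it is 1 or 2, no cycle can pass both from $A$ to $A'$ and back, so the pair is consistent. In total there are at most $T+3(T/k+\sqrt T)^2$ pairs.
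\end{proof}

\subsubsection*{(i) $\Longrightarrow$ (ii)}

\emph{The bound $(L+1)T$.} For $b\in\T$ and $l\in[L]$, let $f_{b,l}=f[u,u',\{b\}]$ with $u(x)=g_lx$ and $u'(x)=p^bx$. Recall that every comparison is endorsed by one of the selves $g_lx$. Claim~\ref{cl:stack} thus gives:
\begin{quote}
$(*)$ If $p^ax^b\geq w^a$ and $y\in B^a$ is not near $x^b$, then some $f_{b,l}$ endorses $(a,y)$ and every comparison $(b,z)$.
\end{quote}
For $a\in\T$, let $S_a$ be the set of observations tied with $a$. It is flat, because its bundles all cost $w^a$ at prices $p^a$. We show that the selves $f_{b,l}$ and $\varphi_{S_a}$ form an adequate set.

Take comparisons $(a,y)$ and $(b,z)$. If $x^b\notin B^a$, apply (D1) and $(*)$. The case $x^a\notin B^b$ is symmetric. Otherwise $a$ and $b$ are tied. If $y$ is not near $x^b$, or $z$ is not near $x^a$, then $(*)$ applies again, with the roles of $a$ and $b$ exchanged in the second case. In the remaining case, $\varphi_{S_a}$ endorses both comparisons by Claim~\ref{cl:flat}.

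\emph{The bound $CT^2/\log^2T$.} Use the pairs $(A,A')$ of Claim~\ref{cl:ramsey}. For a consistent pair, take the self $u_{A\cup A'}$. For a fully tied pair, take the three selves
\[
f[u_A,u_{A'},A'],\qquad f[u_{A'},u_A,A],\qquad\varphi_{A\cup A'}.
\]
Consider comparisons $(a,y)$ and $(b,z)$ with $a\in A$ and $b\in A'$. If $y$ is near no bundle of $A'$, the first self endorses both, by Claim~\ref{cl:stack}. If $z$ is near no bundle of $A$, the second does. Otherwise the third does, by Claim~\ref{cl:flat}. Here $A\cup A'$ is flat: any two bundles of $A$ cost $w^b$ at $p^b$, any two bundles of $A'$ cost $w^a$ at $p^a$, and the bundles of $s\in A$ and $s'\in A'$ both cost $w^s$ at $p^s$. So $3C_1T^2/\log^2T$ selves suffice.

\subsubsection*{(i) $\Longrightarrow$ (iii), and the case of WARP}

All pairs of observations that are not tied can be covered by $\min\{LT,C_1T^2/\log^2T\}$ concave selves. For the first bound, use Lemma~\ref{lem:linear}. For the second, use the selves $u_{A\cup A'}$ of the consistent pairs in Claim~\ref{cl:ramsey}.

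It remains to cover the tied pairs. Form the graph on $\T$ that joins distinct tied observations. By the theorem of \citet{egp}, the edges of any graph on $T\geq2$ vertices can be covered by at most $\lfloor T^2/4\rfloor$ cliques. Each clique $S$ satisfies GARP, and we take the concave self $u_S$. Finally, the $T$ selves $x\mapsto p^tx$ cover the pairs with $a=b$. Since $T\leq2T^2/\log^2T$, we have $T\leq2\Phi(T,L)$, and (iii) follows.

Under WARP, tied observations have the same bundle. By \eqref{eq:ell}, the $T$ concave selves $x\mapsto\ell(x-x^t)$ then cover all tied pairs, including those with $a=b$. This gives the bounds in (ii) with concave selves, provided that $C\geq C_1+2$.\qed

\subsection*{Proof of Lemma \ref{lem:hm}}

One self from Afriat's theorem covers all pairs of retained observations. For each deleted observation $b$, take the $2L+1$ selves $u_{b,l}$, $f_{b,l}$ and $\varphi_{S_b}$, where $l\in[L]$. Consider comparisons $(a,y)$ and $(b,z)$, with $a$ arbitrary. If $x^a\notin B^b$, apply Lemma~\ref{lem:linear}. Otherwise WGARP gives $p^ax^b\geq w^a$, and $(*)$ applies unless $y$ is near $x^b$. In that case $x^b\in B^a$ by (D1), so $a$ and $b$ are tied, and $\varphi_{S_b}$ endorses $(a,y)$ by Claim~\ref{cl:flat}. It also endorses $(b,z)$, since $p^b(z-x^s)\leq0$ for all $s\in S_b$ and hence $\varphi_{S_b}(z)\leq0$. Lemma~\ref{lem:adequate} completes the proof.\qed

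\subsection*{Proof of Theorem \ref{thm:lower}}

By Lemma~\ref{lem:adequate}, we must bound from below the size of a finite adequate set. Such a bound persists when $T$ or $L$ is increased. Indeed, we can repeat an observation, or add a good whose price is always one and whose quantity is always zero. Both operations preserve WARP and WGARP. Restricting an adequate set for the new data to the original goods gives an adequate set for the original data, and preserves quasiconcavity.

\subsubsection*{(i)}

Let $n$ be a large integer, and set
\[
k=\lfloor\log n\rfloor,\qquad m=k^2,\qquad V=[n]\times[m],\qquad M=|V|=nm .
\]
We refer to $\{i\}\times[m]$ as \emph{class} $i$. Suppose that a bit $\xi(v,j)\in\{0,1\}$ is given for each $v=(i,\alpha)\in V$ and each $j\in[n]$ with $j>i$. These bits define a tournament $\rhd$ on $V$ as follows. Within a class, $(i,\alpha)\rhd(i,\alpha')$ if $\alpha>\alpha'$. If $v$ is in class $i$ and $v'$ is in class $j>i$, then $v\rhd v'$ when $\xi(v,j)=1$, and $v'\rhd v$ when $\xi(v,j)=0$. A subset of $V$ is \emph{transitive} if $\rhd$ orders it linearly.

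\begin{claim}\label{cl:tour}
For all large $n$, the bits can be chosen so that $V$ has at most $2^{9m}$ transitive subsets.
\end{claim}

\begin{proof}
Draw the bits independently and uniformly. Fix $S\subseteq V$ that meets exactly $r$ classes. Consider the members of $S$ in one of these classes, and suppose that $S$ meets $d$ classes of higher index. Condition on the bits of all vertices in classes of higher index, and suppose that the part $S^+$ of $S$ in those classes is transitive. For $S^+\cup\{v\}$ to be transitive, the vertices of $S^+$ that $v$ beats must form a lower segment of $S^+$. Lower segments are nested, so at most $d+1$ of the $2^d$ values of the relevant bits of $v$ have this property. Put $\omega_d=(d+1)2^{-d}$. The bits of different vertices are independent. Hence $S$ is transitive with probability at most $\prod_{d=0}^{r-1}\omega_d^{s_d}$, where $s_d\geq1$ is the number of members of $S$ in the class with $d$ successors.

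Now use $(1+\omega)^m-1\leq m\omega e^{m\omega}$, $\sum_{d\geq0}\omega_d=4$ and $\prod_{d<r}\omega_d=r!\,2^{-r(r-1)/2}$. The expected number of transitive subsets is at most
\[
\sum_{r=0}^n\binom nr\prod_{d=0}^{r-1}\bigl((1+\omega_d)^m-1\bigr)\leq e^{4m}\sum_{r=0}^nM^r2^{-r(r-1)/2}.
\]
For large $n$ we have $M\leq2^{2k}$, so each term of the last sum is at most $2^{r(4k+1-r)/2}\leq2^{k(2k+1)}$. There are at most $2^{k+1}$ terms, so the sum is at most $2^{3m}$. Finally, $e^4<2^6$.
\end{proof}

Fix such bits. Every subset of a transitive set is transitive, so transitive sets have at most $9m$ members. Call $F\subseteq V\times V$ a \emph{staircase} if there are transitive sets $S,S'$ with $F\subseteq S\times S'$ such that, whenever $(v,v')\in F$,
\[
\bar v\in S,\ v\rhd\bar v\ \Longrightarrow\ (\bar v,v')\in F,\qquad\quad
\bar v'\in S',\ \bar v'\rhd v'\ \Longrightarrow\ (v,\bar v')\in F .
\]
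Given $S$ and $S'$, a staircase is determined by a monotone lattice path, so there are at most $2^{|S|+|S'|}\leq2^{18m}$ of them. Altogether there are at most $2^{36m}$ staircases.

\begin{claim}\label{cl:graph}
There is an absolute constant $\kappa$ with the following property. For all large $n$, there are nonempty sets $J(v),K(v)\subseteq[n]$, for $v\in V$, such that
\[
G=\{(v,v')\in V\times V:J(v)\cap K(v')\neq\emptyset\}
\]
has at least $M^2/2$ members and contains no staircase with $\kappa m$ or more members.
\end{claim}

\begin{proof}
Let $q=\sqrt n$. Put each element of $[n]$ in each of the $2M$ sets independently with probability $1/q$. Call the family $J$ \emph{regular} if $1\leq|J(v)|\leq2q$ for all $v$, and $|J(v)\cap J(\bar v)|\leq n^{1/8}$ for all $v\neq\bar v$. Define regularity of $K$ in the same way. A given set is empty with probability at most $e^{-q}$, and too large with probability at most $e^{-q/3}$, by the Chernoff bound. Two given sets share $j$ or more elements with probability at most $\binom njn^{-j}\leq1/j!$. As $M\leq n^2$, both families are regular with probability tending to one.

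Fix a regular $J$, and let $\theta=31/32$. We claim that, for large $n$ and all $R\subseteq V$ and $v'\in V$,
\begin{equation}\label{eq:hit}
\Pr\bigl[K(v')\text{ meets }J(v)\text{ for all }v\in R\bigr]\leq\theta^{\min\{|R|,k\}}.
\end{equation}
We may assume that $1\leq r=|R|\leq k$. At most $k^2n^{1/8}$ elements belong to two or more of the sets $J(v)$, $v\in R$. The probability that $K(v')$ contains one of them is at most $k^2n^{-3/8}\leq2^{-k/4}$. If it contains none, it must meet each of the $r$ disjoint sets that remain when these elements are deleted. These $r$ events are independent, and each has probability at most $1-(1-1/q)^{2q}\leq15/16$. So the left side of \eqref{eq:hit} is at most $(15/16)^r+2^{-k/4}$. This proves \eqref{eq:hit}, because $\theta^r-(15/16)^r\geq\theta^k/31\geq2^{-k/4}$ for large $k$.

View $F\subseteq V\times V$ as a set of entries in a matrix. Let $\Sigma_1(F)$ be the sum over all columns of the smaller of $k$ and the number of entries in the column. Define $\Sigma_2(F)$ likewise for rows. The sets $K(v')$ are independent. By \eqref{eq:hit}, and by its counterpart with $J$ and $K$ exchanged,
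\[
\Pr[J\text{ and }K\text{ are regular, and }F\subseteq G]\leq\theta^{\max\{\Sigma_1(F),\Sigma_2(F)\}}.
\]
Choose $\gamma\geq1$ with $\theta^\gamma\leq2^{-37}$, and set $\kappa=3\gamma^2$. Suppose that $\Sigma_1(F)$ and $\Sigma_2(F)$ are both less than $\gamma m$. Then fewer than $\gamma k$ columns and fewer than $\gamma k$ rows have $k$ or more entries. Fewer than $\gamma^2m$ entries lie in both such a column and such a row, and at most $\Sigma_1(F)+\Sigma_2(F)$ entries lie elsewhere. So $|F|<\kappa m$. Consequently, the probability that both families are regular and $G$ contains a staircase with at least $\kappa m$ members is at most $2^{36m}2^{-37m}$, which tends to zero.

Lastly, each pair lies outside $G$ with probability $(1-1/n)^n\leq1/e$. By Markov's inequality, $|G|<M^2/2$ with probability at most $2/e<1$. Hence, for large $n$, all the requirements hold together with positive probability.
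\end{proof}

We now turn these objects into a dataset. Let $H\geq1$ and $I=[H]\times V$. Extend $\rhd$ to $I$ by declaring $(h,v)\rhd(h',v')$ if $h>h'$, or if $h=h'$ and $v\rhd v'$. Let $\Gamma\subseteq I\times I$ consist of the pairs $((h,v),(h',v'))$ such that $h>h'$, or $h=h'$ and $(v,v')\in G$. There will be two observations $a_\iota$ and $b_\iota$ for each $\iota\in I$. Define a tournament $\to$ on them by
\[
\begin{array}{ll}
a_\iota\to a_{\iota'}\ \text{ and }\ b_\iota\to b_{\iota'}&\text{if }\iota\rhd\iota',\\[2pt]
b_{\iota'}\to a_\iota&\text{if }(\iota,\iota')\in\Gamma,\\[2pt]
a_\iota\to b_{\iota'}&\text{if }(\iota,\iota')\notin\Gamma.
\end{array}
\]

\begin{claim}\label{cl:data}
These $2HM$ observations can be given prices and bundles of $6n$ goods so that WARP holds and:
\begin{enumerate}[label=(\alph*)]
\item for each $a=a_\iota$, there is $y_a\in B^a$ with $y_a\gg x^t$ whenever $a\to t$;\footnote{A self who endorses $(a_{(1,v)},y_{a_{(1,v)}})$ for all $v$ in a set $S$ makes $S$ transitive, so $|S|\leq9m$. Hence, for any weights on finitely many selves, one of these $nm$ comparisons is endorsed by at most a fraction $9/n$ of the total weight. For large $n$, this rules out rationalization by a weighted majority.}
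\item for each $b=b_{\iota'}$ and $a=a_\iota$ with $b\to a$, there is $z_{b,a}\in B^b$ with $z_{b,a}\gg x^a$, and with $z_{b,a}\gg x^{b_{\iota''}}$ whenever $b\to b_{\iota''}$.
\end{enumerate}
\end{claim}

\begin{proof}
Set $\Lambda=9n^2$. We build three systems of quantities and prices.

\emph{First system.} For $v=(i,\alpha)$ and $j\in[n]$, define the integers
\begin{align*}
\lambda_j(v)&=\begin{cases}\alpha&j=i,\\-1&\text{otherwise,}\end{cases}
&\mu_j(v)&=\begin{cases}\alpha&j=i,\\0&j>i\text{ and }\xi(v,j)=0,\\m+1&\text{otherwise,}\end{cases}\\
\lambda_{n+j}(v)&=\begin{cases}1&j>i\text{ and }\xi(v,j)=1,\\-1&\text{otherwise,}\end{cases}
&\mu_{n+j}(v)&=\begin{cases}0&j=i,\\2&\text{otherwise.}\end{cases}
\end{align*}
Let $v'=(i',\alpha')$. The difference $\lambda_l(v')-\mu_l(v)$ is negative except possibly in three cases:
\begin{itemize}
\item $l=i'=i$, where it equals $\alpha'-\alpha$;
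\item $l=i'>i$ and $\xi(v,i')=0$, where it is positive;
\item $l=n+i$, $i>i'$ and $\xi(v',i)=1$, where it is positive.
\end{itemize}
So the maximum of this difference over $l\in[2n]$ is negative if $v\rhd v'$, zero if $v=v'$, and positive if $v'\rhd v$. All the differences have absolute value less than $D=m+3$. For $\iota=(h,v)$, define $\chi^\iota,\pi^\iota\in\R^{2n}$ by
\[
\chi^\iota_l=\Lambda^{Dh+\lambda_l(v)},\qquad\pi^\iota_l=\Lambda^{-Dh-\mu_l(v)}.
\]
Then
\begin{equation}\label{eq:one}
\max_l\pi^\iota_l\chi^{\iota'}_l\ \text{ is }\ \leq1/\Lambda\text{ if }\iota\rhd\iota',\qquad=1\text{ if }\iota=\iota',\qquad\geq\Lambda\text{ if }\iota'\rhd\iota .
\end{equation}
In particular, $w_\iota=\pi^\iota\chi^\iota$ lies in $[1,2n]$.

\emph{Second system.} For $\iota=(h,v)$, define $\beta^\iota,\rho^\iota\in\R^n$ by
\[
\beta^\iota_j=\begin{cases}\Lambda^{2-4h}&j\in K(v),\\\Lambda^{-4h}&\text{otherwise,}\end{cases}
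\qquad
\rho^\iota_j=\begin{cases}\Lambda^{4h-1}&j\in J(v),\\\Lambda^{4h-3}&\text{otherwise.}\end{cases}
\]
For $\iota'=(h',v')$, the exponent of $\Lambda$ in $\rho^\iota_j\beta^{\iota'}_j$ is $4(h-h')+1$ if $j\in J(v)\cap K(v')$. Otherwise it is $4(h-h')-1$ or $4(h-h')-3$. Hence
\begin{equation}\label{eq:two}
\max_j\rho^\iota_j\beta^{\iota'}_j\ \text{ is }\ \geq\Lambda\text{ if }(\iota,\iota')\in\Gamma,\qquad\leq1/\Lambda\text{ otherwise.}
\end{equation}

\emph{Third system.} For $\iota=(h,v)$, define $\zeta^\iota,\sigma^\iota\in\R^n$ by
\[
\zeta^\iota_j=\begin{cases}\Lambda^{-h}&j\in J(v),\\2\Lambda^{-h}&\text{otherwise,}\end{cases}
\qquad
\sigma^\iota_j=\begin{cases}w_\iota\Lambda^h/(2|K(v)|-\frac12)&j\in K(v),\\0&\text{otherwise.}\end{cases}
\]
Then
\[
\frac{\sigma^{\iota'}\zeta^\iota}{w_{\iota'}}=\Lambda^{h'-h}\cdot\frac{2|K(v')|-|J(v)\cap K(v')|}{2|K(v')|-\frac12}.
\]
The last fraction lies in $[\frac12,\frac43]$. It exceeds $1$ if $(v,v')\notin G$, and is at most $1-\frac1{4n}$ if $(v,v')\in G$. Hence
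\begin{equation}\label{eq:three}
\sigma^{\iota'}\zeta^\iota\ \text{ is }\ \leq\bigl(1-\tfrac1{4n}\bigr)w_{\iota'}\text{ if }(\iota,\iota')\in\Gamma,\qquad>w_{\iota'}\text{ otherwise.}
\end{equation}

\emph{The dataset.} In $\R^{2n}\times\R^{2n}\times\R^n\times\R^n$, let
\begin{align*}
x^{a_\iota}&=(\chi^\iota,0,0,\zeta^\iota),&p^{a_\iota}&=(\pi^\iota,0,\rho^\iota,0),\\
x^{b_\iota}&=(0,\chi^\iota,\beta^\iota,0),&p^{b_\iota}&=(0,\pi^\iota,0,\sigma^\iota).
\end{align*}
Both observations have expenditure $w_\iota\leq2n<\Lambda$. By \eqref{eq:one}--\eqref{eq:three}, $s\to t$ implies $p^tx^s>w^t$.

Let $y_a$ be the coordinatewise maximum of the bundles that it must dominate in (a), or zero if there are none. By \eqref{eq:one} and \eqref{eq:two}, each of the $3n$ goods with a positive price costs at most $1/\Lambda$ in this bundle. So $p^ay_a\leq3n/\Lambda<1\leq w^a$. Define $z_{b,a}$ in the same way for (b). By \eqref{eq:one} and \eqref{eq:three},
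\[
p^bz_{b,a}\leq\frac{2n}\Lambda+\Bigl(1-\frac1{4n}\Bigr)w^b<w^b .
\]
Finally, add a small $\varepsilon>0$ to all prices and to all coordinates of the bundles $y_a$ and $z_{b,a}$, and recompute the expenditures. The finitely many strict inequalities between costs and expenditures are preserved. Prices are now positive, and (a) and (b) hold. WARP holds because $\to$ is a tournament.
\end{proof}

For $h\in[H]$ and $(v,v')\in G$, put $a=a_{(h,v)}$ and $b=b_{(h,v')}$. Call the pair of comparisons $(a,y_a)$, $(b,z_{b,a})$ a \emph{task at level $h$}. There are at least $HM^2/2$ tasks. In an adequate set, each task is endorsed by some self. We show that one self $u$ endorses fewer than $\kappa m$ tasks.

Suppose first that $u$ endorses a task with observations $a,b$ at level $h$, and a task with observations $a',b'$ at level $h'>h$. We have $b'\to b\to a\to b'$. Claim~\ref{cl:data} then gives $u(x^{b'})>u(x^b)>u(x^a)>u(x^{b'})$, which is impossible. So all tasks endorsed by $u$ are at one level $h$.

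Let $E\subseteq G$ be the set of these tasks, and let $S$ and $S'$ be its two projections on $V$. Write $\bar a(v)=u(x^{a_{(h,v)}})$ and $\bar b(v)=u(x^{b_{(h,v)}})$. By Claim~\ref{cl:data}(a), $v\rhd\bar v$ implies $\bar a(v)>\bar a(\bar v)$ for $v,\bar v\in S$. By Claim~\ref{cl:data}(b), the same holds for $\bar b$ on $S'$. Thus $S$ and $S'$ are transitive, and
\[
F=\{(v,v')\in S\times S':\bar b(v')>\bar a(v)\}
\]
is a staircase. It contains $E$, by Claim~\ref{cl:data}(b). It is contained in $G$: if $v\in S$ and $(v,v')\notin G$, then $a_{(h,v)}\to b_{(h,v')}$, so $\bar a(v)>\bar b(v')$. Claim~\ref{cl:graph} now yields $|E|\leq|F|<\kappa m$. Consequently, there is an absolute $n_0$ such that, for $n\geq n_0$, every adequate set for this dataset has at least
\[
\frac{HM^2}{2\kappa m}=\frac{HMn}{2\kappa}
\]
members.

To conclude, take any $T\geq2$ and $L\geq3$, and let
\[
n=\bigl\lfloor\min\{L/6,\ T/(2\log^2T)\}\bigr\rfloor,
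\]
so that $\Phi(T,L)\leq6(n+1)T$. If $n\geq n_0$, then $6n\leq L$ and $2M\leq2n\log^2T\leq T$. With $H=\lfloor T/(2M)\rfloor$, we have $2HM\leq T$ and $HM\geq T/4$. The number of selves is then at least $nT/(8\kappa)\geq\Phi(T,L)/(96\kappa)$. If $n<n_0$, Example~\ref{ex:linear} gives the lower bound $\lfloor T/2\rfloor\geq T/3\geq\Phi(T,L)/(18n_0)$.

\subsubsection*{(ii)}

We use the following property of a quasiconcave self $u$:
\begin{quote}
(Q) If $x\gg0$ and $u(x)>\bar u$, while $u(x')\geq\bar u$, then $u>\bar u$ on the open segment between $x$ and $x'$.
\end{quote}
To see this, choose $\hat x\in X$ with $\hat x\ll x$ and $u(\hat x)\geq\bar u$. Each point of the open segment strictly dominates a point of the segment between $\hat x$ and $x'$, on which $u\geq\bar u$.

Take the dataset of Example~\ref{ex:ties} and a finite adequate set of quasiconcave selves. Let $d=(0,1,-\frac12)$ and $d'=(0,-1,1)$. For all parameter values,
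\[
p^{a_s}d=p^{b_t}d'=0,\quad x^{b_{t'}}-x^{b_t}=(t'-t)d,\quad x^{a_{s'}}-x^{a_s}=(s-s')d',\quad d+d'>0 .
\]
Fix $a=a_s$ and $b=b_t$, and let $\bar x$ be the midpoint of $x^a$ and $x^b$. It lies on both budget planes, so $(a,\bar x+\varepsilon d)$ and $(b,\bar x+\varepsilon d')$ are comparisons for all small $\varepsilon>0$. Since the adequate set is finite, one of its members $u$ endorses both along a sequence $\varepsilon_i\downarrow0$. Put $\bar u=u(\bar x)$. By continuity, $u(x^a)\geq\bar u$ and $u(x^b)\geq\bar u$. By (Q), both are equalities. Therefore
\begin{equation}\label{eq:local}
u(\bar x+\varepsilon_id)\leq\bar u\quad\text{and}\quad u(\bar x+\varepsilon_id')\leq\bar u\quad\text{for all }i.
\end{equation}

The midpoint of $x^a$ and $x^{b_{t'}}$ is $\bar x+\frac12(t'-t)d$. Suppose that $t'>t$ and $u(x^{b_{t'}})>\bar u$. Applying (Q) twice gives $u(\bar x+\varepsilon d)>\bar u$ for all small $\varepsilon>0$, contrary to \eqref{eq:local}. Next, suppose that $t'<t$ and $u(x^{b_{t'}})\geq\bar u$. Quasiconcavity gives $u(\bar x-\varepsilon d)\geq\bar u$ for all small $\varepsilon>0$. As $\bar x+\varepsilon d'>\bar x-\varepsilon d$, this also contradicts \eqref{eq:local}. Hence, among the parameter values in the dataset, $t$ is the smallest maximizer of $t'\mapsto u(x^{b_{t'}})$.

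The same argument, with $d$ and $d'$ exchanged, shows that $s$ is the largest maximizer of $s'\mapsto u(x^{a_{s'}})$. So $u$ determines $(s,t)$, and the $\lfloor T/2\rfloor\lceil T/2\rceil=\lfloor T^2/4\rfloor$ pairs $(s,t)$ require distinct selves.\qed

\end{document}
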